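\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\cG{\mathcal{G}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\eps{\epsilon}

\title{A maximum principle approach to diffusions on rapidly varying surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A molecule moving along a cell membrane is slowed down, in projection, by the ripples of the membrane. Duncan, Elliott, Pavliotis and Stuart modelled this by Brownian motion on a periodic surface whose modes follow an Ornstein--Uhlenbeck process, and identified the macroscopic limit in four scaling regimes. We give one short, self-contained proof for all four. The cell problem in the hardest regime is posed on a non-compact space and is not uniformly elliptic. We solve it directly by the maximum principle, so that no mixing estimate, ergodic theorem or central limit theorem for additive functionals is needed. The limits hold from every initial configuration of the surface. For the Helfrich membrane the method also determines the limit for temporal exponents $2<\beta\le 3$, which had been left open.
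\end{abstract}

\section{Introduction}

Proteins and lipids diffuse along membranes which are neither flat nor at rest, whereas experiments record only the projection of their motion onto a plane. The measured diffusion tensor therefore reflects the geometry of the membrane and the speed at which this geometry changes. In \cite{NB}, for example, the authors study the two extreme situations of a frozen membrane and of one which fluctuates very quickly.

In \cite{DEPS}, Duncan, Elliott, Pavliotis and Stuart place these situations in a single family of models, where the surface has wavelength $\eps^\alpha$ and correlation time $\eps^\beta$. Their main result, stated as one theorem per regime, is that the projected motion and its backward Kolmogorov equation have a macroscopic limit in four regimes, called Cases I--IV. They derive the limits by formal expansions and refer to the thesis \cite{D} for the proofs. As described in \cite{DEPS}, the proof in Case IV first establishes geometric ergodicity of the fast process by Meyn--Tweedie theory \cite{MSH}, then solves the cell problem, and finally applies the central limit theorem for additive functionals \cite{KLO}. In \cite{DKP}, the authors build on these results to obtain convergence in rough path topology. General theories of diffusion approximation on non-compact spaces also start from a rate of mixing, which is derived from a recurrence condition in \cite{PV} and is a hypothesis in \cite{XZ}. For analogous cell problems with uniformly elliptic operators in divergence form, see \cite[Section 3]{KPP} and the references there.

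The aim of this paper is to prove the main result of \cite{DEPS} without studying the relaxation of the fast process at all. We show directly that, up to an additive constant, \emph{every} smooth function with polynomially growing derivatives is the image of another such function under the fast generator. Applied to the drift, this produces the corrector. Applied to the quadratic variation of the corrected process, it replaces the ergodic theorem. It also shows that the invariant measure is unique. Since everything is solved pointwise, stationarity plays no role, and a single passage to the limit serves all four cases.

The ingredients have well-known antecedents. The use of correctors and martingales is classical \cite{BLP}, and the iterated correctors of Section~\ref{sec:other} follow the approach of \cite{G,D}. The Liouville property which we use goes back to Lions and Musiela; see \cite{BCM} and \cite[Section 3]{MMT}. Obtaining a bound by normalising and contradicting the strong maximum principle is a familiar device in ergodic control \cite{AL}. Our contribution is to combine these into a short and complete proof for this model, and to treat the range $2<\beta\le3$, which is undetermined in \cite{DEPS} and listed as open in \cite{DKP}.

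In Section~\ref{sec:model} we describe the model. The cell problems are solved in Section~\ref{sec:cell}, and the passage to the limit is made in Section~\ref{sec:limit}. In Sections~\ref{sec:I} to~\ref{sec:IV} we read off Theorems~\ref{thm:I} to~\ref{thm:IV}, which together form the main result. Section~\ref{sec:other}, which is not needed for that result, covers the remaining scalings of the Helfrich membrane. Two routine derivative bounds are proved in Appendix~\ref{app}.

\section{The Fluctuating Surface Model}
\label{sec:model}

Let $e_1,\dots,e_K\in C^\infty(\T^d)$ and $E=\T^d\times\R^K$. The surface with modes $\eta$ is the graph of $h(y,\eta)=\sum_k\eta_ke_k(y)$. Its area element, inverse metric tensor and drift are
\[
w=\sqrt{1+|\nabla_yh|^2},\qquad
\Sigma=(I+\nabla_yh\otimes\nabla_yh)^{-1},\qquad
F=w^{-1}\nabla_y\cdot(w\Sigma),
\]
so that
\begin{equation}\label{eq:ell}
1\le w\le C(1+|\eta|),\qquad w^{-2}I\le\Sigma\le I .
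\end{equation}
Let $\Gamma,\Pi$ be commuting, symmetric, positive definite $K\times K$ matrices, and let $B,W$ be independent standard Brownian motions. For $0<\eps<1$, the projected particle and the surface evolve by
\begin{equation}\label{eq:sde}
\begin{aligned}
dX^\eps&=\eps^{-\alpha}F(Z^\eps)\,dt+\sqrt{2\Sigma(Z^\eps)}\,dB, & X^\eps(0)&=x,\\
d\eta^\eps&=-\eps^{-\beta}\Gamma\eta^\eps\,dt+\eps^{-\beta/2}\sqrt{2\Gamma\Pi}\,dW, & \eta^\eps(0)&=\eta_0,
\end{aligned}
\end{equation}
where $Z^\eps=(Y^\eps,\eta^\eps)$ and $Y^\eps=\eps^{-\alpha}X^\eps \bmod \mathbb{Z}^d$. When $\alpha=1$ we allow $Y^\eps$ to be shifted by any constant depending on $\eps$, so that $Y^\eps(0)$ is arbitrary. The coefficients are smooth and periodic in space, and $\eta^\eps$ does not explode, so there is a unique global solution. The four regimes are
\begin{description}
\item[Case I:] $(\alpha,\beta)=(1,-\infty)$, meaning that $\eps^{-\beta}=0$ and the surface is frozen;
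\item[Case II:] $(\alpha,\beta)=(0,1)$;
\item[Case III:] $(\alpha,\beta)=(1,1)$;
\item[Case IV:] $(\alpha,\beta)=(1,2)$.
\end{description}
The generator of $Z^\eps$ is $\eps^{-2\alpha}\cL_0+\eps^{-\beta}\cL_\eta$, where
\[
\cL_0u=w^{-1}\nabla_y\cdot(w\Sigma\nabla_yu),\qquad
\cL_\eta u=-\Gamma\eta\cdot\nabla_\eta u+\Gamma\Pi:\nabla_\eta\nabla_\eta u .
\]
We set $\cG=\cL_0+\cL_\eta$. The invariant measures of $\cL_0$ and $\cL_\eta$ are $\rho_y\,dy$, with $\rho_y=w/\int_{\T^d}w\,dy$, and $\mu=\mathcal{N}(0,\Pi)$. The corresponding averages are
\[
P_0f(\eta)=\int_{\T^d}f(y,\eta)\rho_y(y,\eta)\,dy,\qquad
P_\eta f(y)=\int_{\R^K}f(y,\eta)\,\mu(d\eta).
\]

Let $\cP$ be the set of smooth functions on $E$ such that each partial derivative, including that of order zero, is bounded by some polynomial in $|\eta|$. Vectors and matrices are treated componentwise. The set $\cP$ is an algebra which contains $w^{\pm1}$, $\Sigma$ and $F$, and is preserved by differentiation, $P_0$ and $P_\eta$.

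Fix $T>0$. The supremum of the unscaled Ornstein--Uhlenbeck process over $[n,n+1]$ has all its moments bounded uniformly in $n$. Hence, for $f\in\cP$ and $1\le p<\infty$,
\begin{equation}\label{eq:mom}
\sup_{\eps,t}\E|f(Z^\eps(t))|^p<\infty,\qquad
\E\sup_{t\le T}|f(Z^\eps(t))|^p\le C(1+\eps^{-\beta}).
\end{equation}

\begin{definition}\label{def:lim}
We say that $X^\eps$ has \emph{macroscopic limit} $(\bar b,\bar a)$ if the following hold for every initial condition as $\eps\to0$.
\begin{enumerate}[(i)]
\item $X^\eps$ converges weakly in $C([0,T];\R^d)$ to the solution of
\begin{equation}\label{eq:limit}
dX^0=\bar b(X^0)\,dt+\sqrt{2\bar a(X^0)}\,dB,\qquad X^0(0)=x.
\end{equation}
\item For $v\in C_b(\R^d)$, the solution $v^\eps=\E v(X^\eps(t))$ of the backward Kolmogorov equation converges, uniformly in $t\in[0,T]$, to the solution $v^0=\E v(X^0(t))$ of
\[
\partial_tv^0=\bar b\cdot\nabla v^0+\bar a:\nabla\nabla v^0,\qquad v^0(\cdot,0)=v.
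\]
\end{enumerate}
\end{definition}

By conditioning and dominated convergence, (i) extends to any random $(x,\eta_0)$ independent of $(B,W)$. This includes the stationary surface $\eta_0\sim\mu$ assumed in \cite{DEPS}.

\section{The Cell Problems}
\label{sec:cell}

We use three textbook facts about an operator $\cL=A:\nabla\nabla+b\cdot\nabla$ with smooth coefficients and $A$ positive definite at each point \cite[Chapters 3 and 6]{GT}.
\begin{itemize}
\item \emph{Strong maximum principle.} If $\cL u\ge0$ on a connected open set and $u$ attains its maximum there, then $u$ is constant.
\item \emph{Dirichlet problem.} On a compact connected manifold with smooth nonempty boundary, $\cL u=f$ has a smooth solution vanishing on the boundary for every smooth $f$.
\item \emph{Interior Schauder estimate.} For $k\ge1$ and concentric balls,
$\|u\|_{C^{k+1}(B_{1/2})}\le C\bigl(\|u\|_{C^0(B_1)}+\|\cL u\|_{C^k(B_1)}\bigr)$.
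The constant depends only on $k$, the dimension, and the ellipticity constant and $C^k$ norms of the coefficients on $B_1$.
\end{itemize}

\begin{proposition}\label{prop:cell}
Let $f\in\cP$. Each of the following equations has a solution $u\in\cP$:
\begin{enumerate}[(i)]
\item $\cL_0u=f-P_0f$. The solution is unique up to a function of $\eta$.
\item $\cL_\eta u=f-P_\eta f$. The solution can be taken independent of $y$ if $f$ is.
\item $\cG u=f-c$, for a suitable constant $c$. Among functions of polynomial growth, the solution is unique up to a constant.
\end{enumerate}
Moreover, the diffusion generated by $\cG$ has a unique invariant probability measure $\rho$, and $c=\int f\,d\rho$.
\end{proposition}

\begin{proof}
(i) For fixed $\eta$ the equation reads $\nabla_y\cdot(w\Sigma\nabla_yu)=w(f-P_0f)$, and the right hand side has integral zero over $\T^d$. By the Lax--Milgram lemma there is a unique solution with $\int u\,dy=0$. The energy estimate shows that it lies in $\cP$ (Lemma~\ref{lem:energy}).

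\smallskip
(ii) The semigroup of $\cL_\eta$ is $T_tf(y,\eta)=\int f\bigl(y,e^{-t\Gamma}\eta+(I-e^{-2t\Gamma})^{1/2}\xi\bigr)\mu(d\xi)$. Let $\lambda$ be the least eigenvalue of $\Gamma$. Each derivative of $T_tf-P_\eta f$ is bounded by $e^{-\lambda t}$ times a polynomial in $|\eta|$. Indeed, an $\eta$-derivative brings out a factor $e^{-t\Gamma}$, and if there is none we use the mean value theorem. Thus $u=-\int_0^\infty(T_tf-P_\eta f)\,dt$ is a solution in $\cP$.

\smallskip
(iii) Write $E_n=\T^d\times\{|\eta|\le n\}$ and $V=(1+|\eta|^2)^\ell$. Then $\cG V\le(C-2\ell\lambda|\eta|^2)(1+|\eta|^2)^{\ell-1}$, and similarly for $V^2$. We can therefore fix $\ell$, and then $r$, so that
\begin{equation}\label{eq:lyap}
\cG V<-(1+|f|)\quad\text{and}\quad\cG(V^2)<0\qquad\text{outside }E_r .
\end{equation}

We first note a Liouville property: \emph{if $u\in C^2(E)$, $|u|\le CV$ and $\cG u$ is constant, then $u$ is constant.} Changing the sign of $u$, we may assume that $\cG u\ge0$. For $\delta>0$ the function $u-\delta V^2$ attains its maximum, and by \eqref{eq:lyap} it can do so only in $E_r$. Letting $\delta\to0$ gives $u\le\max_{E_r}u$ on $E$, and the strong maximum principle applies. Since $\ell$ may be arbitrarily large, this also proves the uniqueness statement.

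For $n>r$, solve $\cG p_n=f$ and $\cG q_n=1$ in $E_n$ with zero boundary values. By the maximum principle $q_n(0,0)<0$, so we can choose $c_n$ such that $u_n=p_n-c_nq_n$ vanishes at $(0,0)$. Then $\cG u_n=f-c_n$. Set
\[
m_n=1+|c_n|+\max_{E_r}|u_n| .
\]
The functions $\pm u_n-m_nV$ are nonpositive on $E_r$ and on $\partial E_n$. In between they satisfy $\cG(\pm u_n-m_nV)>0$, by \eqref{eq:lyap}. Hence $|u_n|\le m_nV$ on $E_n$. By the Schauder estimate, a subsequence of $(u_n,c_n,1)/m_n$ converges in $C^2_{\rm loc}(E)\times\R^2$ to a triple $(u,c,\theta)$ with
\[
\cG u=\theta f-c,\qquad |u|\le V,\qquad u(0,0)=0,\qquad\theta+|c|+\max_{E_r}|u|=1 .
\]
If $\theta=0$, the Liouville property gives $u=0$ and hence $c=0$, contradicting the last identity. So $\theta>0$, and $(u/\theta,c/\theta)$ solves the equation. This solution grows polynomially, and by rescaling the Schauder estimate so do its derivatives (Lemma~\ref{lem:schauder}).

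\smallskip
Finally, the diffusion generated by $\cG$ is Feller and its laws are tight by \eqref{eq:mom}, so any limit point of their time averages is invariant (the Krylov--Bogoliubov argument). Let $\rho$ be any invariant probability measure. Its $\eta$-marginal is $\mu$, so all elements of $\cP$ are $\rho$-integrable. It\^o's formula for the stationary process then gives $\int\cG u\,d\rho=0$, that is, $\int f\,d\rho=c$. As $f\in\cP$ is arbitrary, this determines $\rho$.
\end{proof}

\section{Passage to the Macroscopic Limit}
\label{sec:limit}

\subsection{Averaging}

For functions $f,f'$ on $E$, possibly depending on $\eps$, we write $f\sim f'$ if
\[
\int_0^t(f-f')(Z^\eps(s))\,ds\longrightarrow0\quad\text{in }L^2,\quad\text{for each }t\le T.
\]
By \eqref{eq:mom}, an element of $\cP$ multiplied by a positive power of $\eps$ is $\sim0$.

\begin{lemma}\label{lem:av}
Let $u\in\cP$. Then
\begin{enumerate}[(i)]
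\item $\cL_0u\sim0$ if $\alpha>0$ and either $\beta<2\alpha$ or $u=u(y)$;
\item $\cL_\eta u\sim0$ if $\beta>0$ and either $\beta>2\alpha$ or $u=u(\eta)$;
\item $\cG u\sim0$ if $\beta=2\alpha>0$.
\end{enumerate}
Consequently, every $f\in\cP$ satisfies
\begin{equation}\label{eq:av}
f\sim P_0f,\qquad f\sim P_\eta f,\qquad f\sim P_\eta P_0f,\qquad f\sim\int f\,d\rho
\end{equation}
in Cases I, II, III and IV respectively.
\end{lemma}

\begin{proof}
By It\^o's formula, It\^o's isometry and \eqref{eq:mom},
\[
\Bigl\|\int_0^t\bigl(\eps^{-2\alpha}\cL_0u+\eps^{-\beta}\cL_\eta u\bigr)(Z^\eps(s))\,ds\Bigr\|_{L^2}\le C\bigl(1+\eps^{-\alpha}+\eps^{-\beta/2}\bigr).
\]
The terms containing $\beta$ are absent if $u=u(y)$, and those containing $\alpha$ are absent if $u=u(\eta)$. Multiply by $\eps^{2\alpha}$ for (i) and (iii), and by $\eps^\beta$ for (ii). Proposition~\ref{prop:cell} now gives \eqref{eq:av}; in Case III there are two steps, $f\sim P_0f\sim P_\eta P_0f$.
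\end{proof}

\subsection{Convergence}

From stochastic calculus we need only the Burkholder--Davis--Gundy inequality, Kolmogorov's tightness criterion and L\'evy's characterisation of Brownian motion \cite{KS}.

\begin{proposition}\label{prop:lim}
Suppose that $\sup_{t\le T}|X^\eps-\tilde X^\eps|\to0$ in probability, where
\[
\tilde X^\eps(t)=x+\int_0^tb_\eps(Z^\eps)\,ds+M^\eps(t),\qquad
\langle M^\eps\rangle(t)=2\int_0^ta_\eps(Z^\eps)\,ds,
\]
$M^\eps$ is a continuous martingale started at $0$, and $|a_\eps|+|b_\eps|$ is bounded by a fixed polynomial in $|\eta|$. Suppose also that $b_\eps\sim\bar b$ and $a_\eps\sim\bar a$. Here either $\bar b,\bar a$ are constant, or $\alpha=0$ and they are smooth functions on $\T^d$ with $\bar a$ positive definite. Then (i) and (ii) of Definition~\ref{def:lim} hold.
\end{proposition}

\begin{proof}
By \eqref{eq:mom} and the Burkholder--Davis--Gundy inequality, $\E|\tilde X^\eps(t)-\tilde X^\eps(s)|^4\le C|t-s|^2$, so the family $\tilde X^\eps$ is tight. Consider the continuous path functionals
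\[
N_t(\omega)=\omega(t)-x-\int_0^t\bar b(\omega(s))\,ds,\qquad
H_t(\omega)=N_t(\omega)\otimes N_t(\omega)-2\int_0^t\bar a(\omega(s))\,ds .
\]
Evaluated at $\tilde X^\eps$, they are bounded in $L^2$. By hypothesis, they differ from the martingales $M^\eps$ and $M^\eps\otimes M^\eps-\langle M^\eps\rangle$ by terms which tend to $0$ in $L^1$ for each $t$. Hence $N$ and $H$ are martingales under every limiting law. By L\'evy's theorem such a law is that of a solution of \eqref{eq:limit}, which is unique because the coefficients are Lipschitz. This proves (i). If $t_\eps\to t$, then (i) gives $\E v(X^\eps(t_\eps))\to\E v(X^0(t))$. Since $v^0$ is continuous in $t$, (ii) follows.
\end{proof}

When $\alpha=1$ we apply this to $\tilde X^\eps(t)=X^\eps(t)+\eps\chi(Z^\eps(t))-\eps\chi(Z^\eps(0))$, for an $\R^d$-valued corrector $\chi\in\cP$. Taking $p>\beta$ in \eqref{eq:mom} shows that $\sup_{t\le T}|X^\eps-\tilde X^\eps|\to0$ in $L^p$. It\^o's formula gives
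\begin{equation}\label{eq:ab}
b_\eps=\eps^{-1}\bigl(F+\cL_0\chi+\eps^{2-\beta}\cL_\eta\chi\bigr),\qquad
a_\eps=Q[\chi]+\eps^{2-\beta}\,\nabla_\eta\chi\,\Gamma\Pi\,\nabla_\eta\chi^\top,
\end{equation}
where $(\nabla_y\chi)_{ij}=\partial\chi_i/\partial y_j$ and
\[
Q[\chi]=(I+\nabla_y\chi)\,\Sigma\,(I+\nabla_y\chi)^\top .
\]

\section{Case I: Diffusion on a Frozen Surface}
\label{sec:I}

Since $wF$ is a divergence, $P_0F=0$. By Proposition~\ref{prop:cell}(i), there is a solution $\chi\in\cP$ of the cell problem
\begin{equation}\label{eq:cellI}
\cL_0\chi=-F .
\end{equation}

\begin{theorem}\label{thm:I}
In Case I, $X^\eps$ has macroscopic limit $(0,D_1(\eta_0))$, where
\[
D_1(\eta)=\int_{\T^d}(I+\nabla_y\chi)\,\Sigma\,(I+\nabla_y\chi)^\top\rho_y\,dy .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:ab} and \eqref{eq:av}, $b_\eps=0$ and $a_\eps=Q[\chi]\sim D_1$. Since $\eta^\eps\equiv\eta_0$, Proposition~\ref{prop:lim} applies.
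\end{proof}

A prescribed periodic surface $h$, called Case 0 in \cite{DEPS}, corresponds to $K=1$, $e_1=h$ and $\eta_0=1$.

\section{Case II: Diffusion on a Surface Fluctuating Rapidly in Time Only}
\label{sec:II}

Here the drift is not singular, and no corrector is required.

\begin{theorem}\label{thm:II}
In Case II, $X^\eps$ has macroscopic limit $(\overline F,\overline\Sigma)$, where
\[
\overline F(x)=\int F(x,\eta)\,\mu(d\eta),\qquad\overline\Sigma(x)=\int\Sigma(x,\eta)\,\mu(d\eta).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:av}, $F\sim\overline F$ and $\Sigma\sim\overline\Sigma$. Both averages are smooth and $\overline\Sigma$ is positive definite. Apply Proposition~\ref{prop:lim} with $\tilde X^\eps=X^\eps$.
\end{proof}

\section{Case III: Diffusion on a Surface with Equal Scaling Exponents}
\label{sec:III}

The particle crosses a cell before the surface has moved, so we keep the corrector of \eqref{eq:cellI}.

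\begin{theorem}\label{thm:III}
In Case III, $X^\eps$ has macroscopic limit $(L,D_3)$, where\footnote{In the arXiv version of \cite{DEPS} the factor $\rho_y$ is printed twice in the stated formula for $L$. The derivation in its appendix has it once, as here.}
\[
L=\int_{\R^K}\int_{\T^d}(\cL_\eta\chi)\,\rho_y\,dy\,\mu(d\eta),\qquad D_3=\int_{\R^K}D_1(\eta)\,\mu(d\eta).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:ab} and \eqref{eq:av}, $b_\eps=\cL_\eta\chi\sim L$ and $a_\eps\sim Q[\chi]\sim D_3$. Apply Proposition~\ref{prop:lim}.
\end{proof}

\section{Case IV: Diffusion on a Surface with Diffusive Scaling}
\label{sec:IV}

The particle and the surface now move on the same time scale. As in \cite{DEPS}, we assume the centering condition
\begin{equation}\label{eq:centre}
\int_EF\,d\rho=0 .
\end{equation}
By Proposition~\ref{prop:cell}(iii), the cell problem $\cG\chi=-F$ then has a solution $\chi\in\cP$, and any other solution of polynomial growth has the same gradient.

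\begin{theorem}\label{thm:IV}
In Case IV, under \eqref{eq:centre}, $X^\eps$ has macroscopic limit $(0,D_4)$, where
\[
D_4=\int_E\Bigl[(I+\nabla_y\chi)\,\Sigma\,(I+\nabla_y\chi)^\top+\nabla_\eta\chi\,\Gamma\Pi\,\nabla_\eta\chi^\top\Bigr]d\rho .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:ab}, $b_\eps=0$ and $a_\eps$ is the integrand above, so $a_\eps\sim D_4$ by \eqref{eq:av}. Apply Proposition~\ref{prop:lim}.
\end{proof}

This completes the proof of the main result.

\section{The Remaining Distinguished Limits}
\label{sec:other}

For the Helfrich membrane, the modes are $\cos(2\pi k\cdot y)$ and $\sin(2\pi k\cdot y)$ for finitely many $k\in\mathbb{Z}^2\setminus\{0\}$. The matrices $\Gamma,\Pi$ are diagonal, with equal entries for the two modes belonging to each $k$. This gives two symmetries.

First, the law of $h(\cdot,\eta)$ under $\mu$ is translation invariant, so $\overline F$ and $D_2:=\overline\Sigma$ are constant. Second, let $\mathcal{C}$ change the signs of the sine coefficients, and set $\mathcal{R}f(y,\eta)=f(-y,\mathcal{C}\eta)$. Since $\mathcal{R}h=h$, the involution $\mathcal{R}$ commutes with $\cL_0$, $\cL_\eta$ and $P_\eta$, and $F$ is \emph{odd}, meaning that $\mathcal{R}F=-F$. In particular the constant $\overline F=P_\eta F$ is odd, and hence zero. Thus in Case II the limit is $(0,D_2)$. The other scalings considered in \cite{DEPS} have $\alpha=1$.

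\begin{theorem}\label{thm:all}
For the Helfrich membrane with $\alpha=1$, the process $X^\eps$ converges weakly in $C([0,T];\R^2)$ to $X^0$, given by the following table, in which $B$ is independent of the Ornstein--Uhlenbeck process $\eta$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}
\hline
Temporal exponent & $X^0(t)-x$\\
\hline
$-\infty\le\beta<0$ & $\sqrt{2D_1(\eta_0)}\,B(t)$\\
$\beta=0$ & $\int_0^t\sqrt{2D_1(\eta(s))}\,dB(s)$\\
$0<\beta<2$ & $\sqrt{2D_3}\,B(t)$\\
$\beta=2$ & $\sqrt{2D_4}\,B(t)$\\
$\beta>2$ & $\sqrt{2D_2}\,B(t)$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

In \cite{DEPS} the last line is given for $\beta>3$, and it is suggested that for $2<\beta\le3$ a solvability condition fails and there is no limit. The proof shows that oddness removes this obstruction at every order.

\begin{proof}
\emph{The case $\beta\le0$.} With $\chi$ from \eqref{eq:cellI}, formula \eqref{eq:ab} and Lemma~\ref{lem:av}(i) give $b_\eps\sim0$ and $a_\eps\sim D_1$. If $\beta<0$, then $\eta^\eps(t)\to\eta_0$ in every $L^p$, uniformly in $t\le T$. So $a_\eps\sim D_1(\eta_0)$ and Proposition~\ref{prop:lim} applies.

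If $\beta=0$, then $\eta$ is a fixed continuous functional of $W$, and $\langle M^\eps,W\rangle=O(\eps)$ in $L^2$. We run the proof of Proposition~\ref{prop:lim} for the pair $(\tilde X^\eps,W)$. In any limit, $X^0$ and $W$ are orthogonal martingales and $\langle X^0\rangle(t)=2\int_0^tD_1(\eta)\,ds$. The matrix $D_1$ is positive definite, because $I+\nabla_y\chi$ has integral $I$ over $\T^d$. By L\'evy's theorem, $\int(2D_1(\eta))^{-1/2}dX^0$ is a Brownian motion independent of $W$.

\smallskip
\emph{The case $\beta=2$.} Taking odd parts in $\cG u=F-c$ shows that $F\in\cG\cP$. Hence \eqref{eq:centre} holds, and Theorem~\ref{thm:IV} applies.

\smallskip
\emph{The case $\beta>0$, $\beta\ne2$.} Put $\kappa=\eps^{|2-\beta|}$. Let $(\cA,\cB)=(\cL_0,\cL_\eta)$ if $\beta<2$, and $(\cA,\cB)=(\cL_\eta,\cL_0)$ if $\beta>2$. Every $f\in\cP$ can be written as
\begin{equation}\label{eq:dec}
f=\bar f+\cA u+\cB\phi,\qquad\cA\phi=0,\qquad u,\phi\in\cP,
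\end{equation}
with $\bar f$ constant. For $\beta<2$, take $\bar f=P_\eta P_0f$, solve $\cL_\eta\phi=P_0f-\bar f$ with $\phi=\phi(\eta)$, and use Proposition~\ref{prop:cell}(i). For $\beta>2$, take $\bar f=\int P_\eta f\,dy$ and solve $D_2:\nabla\nabla\phi=P_\eta f-\bar f$ with $\phi=\phi(y)$ by Fourier series. The left hand side equals $P_\eta\cL_0\phi$, so Proposition~\ref{prop:cell}(ii) applied to $f-\cL_0\phi$ supplies $u$. In both cases $f\sim\bar f$ by Lemma~\ref{lem:av}.

If $f$ is odd, taking odd parts in \eqref{eq:dec} removes the constant and makes $u,\phi$ odd. Starting from $f_0=-F$, we may therefore define odd functions recursively by
\[
f_j=\cA u_j+\cB\phi_j,\qquad\cA\phi_j=0,\qquad f_{j+1}=-\cB u_j .
\]
Since $P_0F=P_\eta F=0$, we can take $\phi_0=0$. Fix $J\ge2$ with $J|2-\beta|>1$, and set
\[
\psi=\sum_{j=0}^{J-1}\kappa^j(u_j+\kappa^{-1}\phi_j)=u_0+\phi_1+O(\kappa).
\]
This is a polynomial in $\kappa$ with coefficients in $\cP$, so \eqref{eq:mom} applies to it uniformly in $\eps$. As $(\cA+\kappa\cB)(u_j+\kappa^{-1}\phi_j)=f_j-\kappa f_{j+1}$, the sum telescopes to
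\[
(\cA+\kappa\cB)\psi=-F-\kappa^Jf_J .
\]
In \eqref{eq:ab}, take $\chi=\psi$ if $\beta<2$ and $\chi=\kappa\psi$ if $\beta>2$. Either way $b_\eps=-\eps^{-1}\kappa^Jf_J\sim0$. If $\beta<2$, then $u_0+\phi_1$ solves \eqref{eq:cellI}, and $a_\eps=Q[u_0+\phi_1]+O(\kappa)\sim D_3$. If $\beta>2$, then $a_\eps=\Sigma+O(\kappa)\sim D_2$. Proposition~\ref{prop:lim} concludes the proof.
\end{proof}

\section{Conclusion}

The four macroscopic limits of \cite{DEPS} follow from It\^o's formula once three Poisson equations can be solved within the algebra $\cP$. For the coupled operator $\cG$ this requires only a Lyapunov function and classical elliptic theory. The argument is qualitative: it does not recover the exponential mixing of the fast process stated in \cite{DEPS}, and shows that the limit theorems do not depend on it. Because $\cP$ is preserved by all the operations involved, correctors of any order need no further estimates, which is what allows the table of limits for the Helfrich membrane to be completed.

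\appendix
\section{Polynomial Bounds on Derivatives}
\label{app}

\begin{lemma}\label{lem:energy}
Let $f\in\cP$. If, for every $\eta$, $u(\cdot,\eta)\in H^1(\T^d)$ satisfies $\nabla_y\cdot(w\Sigma\nabla_yu)=f$ and $\int u\,dy=0$, then $u\in\cP$.
\end{lemma}

\begin{proof}
For each $k$, the operator is an isomorphism between the mean-zero subspaces of $H^{k+2}(\T^d)$ and $H^k(\T^d)$ which depends smoothly on $\eta$. So $u$ is jointly smooth. Apply a derivative $\partial^\gamma$ in $(y,\eta)$ to the equation, and test against $\partial^\gamma u$, which has mean zero in $y$. By \eqref{eq:ell} and the Poincar\'e inequality, with norms taken in $y$,
\[
\|\partial^\gamma u\|_{H^1}\le C(1+|\eta|)\Bigl(\|\partial^\gamma f\|_{L^2}+\sum_{\gamma'<\gamma}\|\partial^{\gamma-\gamma'}(w\Sigma)\|_{L^\infty}\|\partial^{\gamma'}u\|_{H^1}\Bigr).
\]
By induction on $|\gamma|$, all these norms grow polynomially in $|\eta|$. Sobolev embedding on $\T^d$ gives the pointwise bounds.
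\end{proof}

\begin{lemma}\label{lem:schauder}
If $u\in C^2(E)$ has polynomial growth and $\cG u\in\cP$, then $u\in\cP$.
\end{lemma}

\begin{proof}
By elliptic regularity $u$ is smooth. Write $\cG=A:\nabla\nabla+b\cdot\nabla$, with $A=\operatorname{diag}(\Sigma,\Gamma\Pi)$ and $b=(F,-\Gamma\eta)$ in $\cP$. Fix $k\ge1$ and $z=(y,\eta)$, and set $R=2+|\eta|$, $S=A(z)^{1/2}$ and $\delta=R^{-n}$. By \eqref{eq:ell}, $|S|\le C$ and $|S^{-1}|\le CR$. On the unit ball, $\tilde u(\zeta)=u(z+\delta S\zeta)$ satisfies
\[
\tilde A:\nabla\nabla\tilde u+\tilde b\cdot\nabla\tilde u=\delta^2(\cG u)(z+\delta S\zeta),
\]
where $\tilde A=S^{-1}A(z+\delta S\zeta)S^{-1}$ and $\tilde b=\delta S^{-1}b(z+\delta S\zeta)$. Since $\tilde A(0)=I$, the $C^k$ norms of $\tilde A-I$ and $\tilde b$ are at most $\delta$ times a polynomial in $R$. They are thus at most $1/2$ for a large $n$ independent of $z$. The Schauder estimate then holds with a constant independent of $z$, and bounds $|\nabla^k\tilde u(0)|$ by a polynomial in $R$. Returning to $u$ costs a factor $(CR/\delta)^k$, which is again polynomial.
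\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M.~Arisawa and P.-L.~Lions. On ergodic stochastic control. \emph{Comm. Partial Differential Equations}, 23:2187--2217, 1998.

\bibitem{BCM} M.~Bardi, A.~Cesaroni and L.~Manca. Convergence by viscosity methods in multiscale financial models with stochastic volatility. \emph{SIAM J. Financial Math.}, 1:230--265, 2010.

\bibitem{BLP} A.~Bensoussan, J.-L.~Lions and G.~Papanicolaou. \emph{Asymptotic Analysis for Periodic Structures}. North-Holland, 1978.

\bibitem{DKP} A.~Djurdjevac, H.~Kremp and N.~Perkowski. Rough homogenization for Langevin dynamics on fluctuating Helfrich surfaces. \emph{Stoch. Anal. Appl.}, 43:423--445, 2025. arXiv:2207.06395.

\bibitem{D} A.~B.~Duncan. \emph{Diffusion on Rapidly-Varying Surfaces}. PhD thesis, University of Warwick, 2013.

\bibitem{DEPS} A.~B.~Duncan, C.~M.~Elliott, G.~A.~Pavliotis and A.~M.~Stuart. A multiscale analysis of diffusions on rapidly varying surfaces. \emph{J. Nonlinear Sci.}, 25:389--449, 2015. arXiv:1311.1007.

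\bibitem{G} J.~Garnier. Homogenization in a periodic and time-dependent potential. \emph{SIAM J. Appl. Math.}, 57:95--111, 1997.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem{KS} I.~Karatzas and S.~E.~Shreve. \emph{Brownian Motion and Stochastic Calculus}. Springer, 1991.

\bibitem{KPP} M.~Kleptsyna, A.~Piatnitski and A.~Popier. Homogenization of random parabolic operators. Diffusion approximation. arXiv:1307.2547, 2013.

\bibitem{KLO} T.~Komorowski, C.~Landim and S.~Olla. \emph{Fluctuations in Markov Processes}. Springer, 2012.

\bibitem{MMT} P.~Mannucci, C.~Marchi and N.~Tchou. The ergodic problem for some subelliptic operators with unbounded coefficients. arXiv:1510.08602, 2015.

\bibitem{MSH} J.~C.~Mattingly, A.~M.~Stuart and D.~J.~Higham. Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise. \emph{Stochastic Process. Appl.}, 101:185--232, 2002.

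\bibitem{NB} A.~Naji and F.~L.~H.~Brown. Diffusion on ruffled membrane surfaces. \emph{J. Chem. Phys.}, 126:235103, 2007.

\bibitem{PV} E.~Pardoux and A.~Yu.~Veretennikov. On the Poisson equation and diffusion approximation I. \emph{Ann. Probab.}, 29:1061--1085, 2001.

\bibitem{XZ} L.~Xie and X.~Zhang. Uniform-in-time diffusion approximations for multiscale stochastic systems. arXiv:2604.00692, 2026.

\end{thebibliography}
\end{document}
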